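\documentclass{amsart}

\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\var}{var}

\numberwithin{equation}{section}

\begin{document}

\title[Intervals in lattices of semigroup and monoid varieties]{Intervals in the lattices\\ of semigroup varieties and of monoid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a lattice is isomorphic to an interval in the lattice of semigroup varieties, or in the lattice of monoid varieties, if and only if its dual is an algebraic lattice with at most countably many compact elements. All these intervals occur below each finitely based variety for which the Zimin words are isoterms. In particular, lattice universal varieties of monoids exist, and the lattice of monoid varieties is isomorphic to a proper interval of itself.
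\end{abstract}

\maketitle

\section{Introduction and summary}
\label{Sec: introduction}

This article concerns the lattice $\mathbb{SEM}$ of all semigroup varieties and the lattice $\mathbb{MON}$ of all monoid varieties; the identity element of a monoid is regarded as a constant of the signature. Our problem makes sense for algebras of any type, and we first state it in that generality.

The subvariety lattice $L(\mathbf V)$ of a variety $\mathbf V$ is dual to the lattice of fully invariant congruences on the $\mathbf V$-free algebra of countably infinite rank. Consequently, if the type of $\mathbf V$ is at most countable, then every interval $L$ of $L(\mathbf V)$ has the following property:
\begin{equation}
\label{condition}
\text{the dual of $L$ is algebraic and has at most countably many compact elements.}
\end{equation}
We call $\mathbf V$ \emph{interval universal} if, conversely, every lattice with the property~\eqref{condition} is isomorphic to an interval of $L(\mathbf V)$. Je\v{z}ek~\cite{Jezek-76} proved that the variety of all groupoids is interval universal.

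In the associative case, only special families of intervals have been found. A variety $\mathbf V$ is called \emph{lattice universal} if some interval of $L(\mathbf V)$ is anti-isomorphic to the partition lattice of a countably infinite set. Burris and Nelson~\cite{Burris-Nelson-71} established this property for the semigroup variety given by $x^2\approx x^3$, and Je\v{z}ek~\cite{Jezek-76} did so for its subvariety given by $x^2y\approx yx^2\approx x^2$. For subsequent work, see Goral\v{c}\'{\i}k~\cite{Goralcik-89} and the survey by Shevrin, Vernikov and Volkov~\cite{Shevrin-Vernikov-Volkov-09}. Other intervals of $\mathbb{SEM}$ arise from finite symmetric groups that act on words by renaming letters (see Volkov~\cite{Volkov-94}, for instance). These results provide $\mathbb{SEM}$ with a great many sublattices, but they do not determine its intervals. As far as we are aware, it has been unknown even whether every finite lattice is an interval of $\mathbb{SEM}$.

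Less is known about monoids, where letters may be deleted from identities. Gusev and Lee~\cite{Gusev-Lee-20} realized the duals of finite partition lattices as intervals of $\mathbb{MON}$, and Gusev~\cite{Gusev-24} found such intervals below the variety generated by the 6-element Brandt monoid. According to an unpublished result reported in~\cite{Gusev-18}, the dual of the partition lattice of a countably infinite set embeds in $\mathbb{MON}$ as a sublattice. The existence of a lattice universal monoid variety has been left open; see~\cite[Section~6]{Gusev-Lee-20} and the survey by Gusev, Lee and Vernikov~\cite[Section~4]{Gusev-Lee-Vernikov-22}. Here we describe all intervals of both lattices.

\begin{theorem}
\label{Th: intervals}
For a lattice $L$, the following are equivalent:
\begin{itemize}
\item[a)] $L$ is isomorphic to an interval of $\mathbb{SEM}$;
\item[b)] $L$ is isomorphic to an interval of $\mathbb{MON}$;
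\item[c)] the dual of $L$ is an algebraic lattice with at most countably many compact elements.
\end{itemize}
\end{theorem}

To say where these intervals can be found, we introduce some terminology. We fix an alphabet $\mathfrak X=\{z_1,z_2,\dots\}$ and print words over it in bold. The \emph{Zimin words} are $\mathbf Z_1=z_1$ and $\mathbf Z_{k+1}=\mathbf Z_kz_{k+1}\mathbf Z_k$. A word $\mathbf w$ is an \emph{isoterm} for a variety $\mathbf V$ if an identity $\mathbf w\approx\mathbf w'$ holds in $\mathbf V$ only when $\mathbf w'=\mathbf w$. A variety has \emph{finite axiomatic rank} if, for some $n$, it is given by identities in at most $n$ letters. All finitely based varieties are of this kind.

\begin{theorem}
\label{Th: Zimin}
Let $\mathbf V$ be a variety of semigroups or monoids of finite axiomatic rank. If all Zimin words are isoterms for $\mathbf V$, then $\mathbf V$ is interval universal.
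\end{theorem}

Under a restriction on groups, which holds in all aperiodic varieties, this condition is also necessary. We denote by $M_\omega$ the lattice of length~2 with countably infinitely many atoms.

\begin{theorem}
\label{Th: criterion}
Let $\mathbf V$ be a variety of semigroups or monoids of finite axiomatic rank in which all groups of finite exponent are locally finite. The following are equivalent:
\begin{itemize}
\item[a)] $\mathbf V$ is interval universal;
\item[b)] $\mathbf V$ is lattice universal;
\item[c)] $M_\omega$ embeds in $L(\mathbf V)$;
\item[d)] all Zimin words are isoterms for $\mathbf V$.
\end{itemize}
\end{theorem}

To the best of our knowledge, the equivalence of b) and d) for semigroup varieties is due to Mikhailova and Volkov. We claim no novelty for that part of Theorem~\ref{Th: criterion} and do not rely on it.

Zimin words contain no squares. Therefore, Theorem~\ref{Th: Zimin} yields the following two examples. The first of them settles the question of lattice universality for monoids, and the second strengthens Je\v{z}ek's result on semigroups.

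\begin{corollary}
\label{Cor: examples}
The monoid variety given by $x^2\approx x^3$ and $x^2y\approx yx^2$ and the semigroup variety given by $x^2y\approx yx^2\approx x^2$ are interval universal, and hence lattice universal.\qed
\end{corollary}

It is well known that $\mathbb{MON}$ embeds in $\mathbb{SEM}$. Theorem~\ref{Th: intervals} gives an embedding in the opposite direction.

\begin{corollary}
\label{Cor: all varieties}
All finite lattices and the subvariety lattices of all varieties of at most countable type are isomorphic to intervals of both $\mathbb{SEM}$ and $\mathbb{MON}$. In particular, $\mathbb{SEM}$ is isomorphic to an interval of $\mathbb{MON}$.\qed
\end{corollary}

One part of~\cite[Question~2.5]{Gusev-Lee-Vernikov-22} asks whether $\mathbb{MON}$ has an injective endomorphism other than the identity map and the passage to the dual variety. The answer is affirmative.

\begin{corollary}
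\label{Cor: endomorphisms}
The lattice $\mathbb{MON}$ has $2^{\aleph_0}$ pairwise disjoint intervals isomorphic to $\mathbb{MON}$. Hence it has at least $2^{\aleph_0}$ injective endomorphisms.
\end{corollary}

One step of our proof resembles the method of Gusev and Vernikov~\cite{Gusev-Vernikov-21}, who classified the monoid varieties with permuting fully invariant congruences on free objects. They use isoterms to confine the places in a word at which an identity can act. They then split off a factor that takes no part in a deduction and shares no letters with the rest of the word~\cite[Lemma~3.9]{Gusev-Vernikov-21}, after which a join of congruences collapses to a short relational product. Our Lemma~\ref{Lem: reduction} has a similar form. In~\cite{Gusev-Vernikov-21}, the moves that remain are transpositions of adjacent letters. Here they are length-increasing substitutions, chosen so that they act as an infinite group modulo a suitable congruence. Since this action is invertible, no new varieties appear between those that correspond to subgroups. A theorem of Repnitski\v{\i} and T\r{u}ma~\cite{Repnitskii-Tuma-08} on subgroup lattices then completes the proof. The isoterms we need are obtained by adapting a construction of M.~Sapir~\cite{Sapir-87}.

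There are seven sections. Notation and the results we quote are collected in Section~\ref{Sec: preliminaries}. Section~\ref{Sec: auxiliary results} provides a supply of isoterms. In Section~\ref{Sec: rigid} we construct a rigid family of such words, and in Section~\ref{Sec: intervals} we show that rigid families give rise to intervals dual to subgroup lattices. Theorems~\ref{Th: intervals}--\ref{Th: criterion} and Corollary~\ref{Cor: endomorphisms} are deduced in Section~\ref{Sec: proofs}. Section~\ref{Sec: remarks} contains two further applications of the construction and some questions that we leave open.

\section{Preliminaries}
\label{Sec: preliminaries}

We write $\mathfrak X^+$ and $\mathfrak X^\ast$ for the free semigroup and the free monoid over $\mathfrak X$, and $\lambda$ for the empty word. All other alphabets are regarded as subsets of $\mathfrak X$. The length of a word $\mathbf w$ and the set of its letters are denoted by $|\mathbf w|$ and $\con(\mathbf w)$; this set is the \emph{content} of $\mathbf w$. A \emph{subword} always consists of consecutive letters. A word is \emph{linear} if no letter occurs in it twice. For $Y\subseteq\mathfrak X$, the word $\mathbf w_Y$ [respectively, $\mathbf w(Y)$] results from $\mathbf w$ by deleting the letters that belong [do not belong] to $Y$.

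A \emph{substitution} is a homomorphism between free monoids. Substitutions are written on the left, so that $\sigma\tau(\mathbf w)=\sigma(\tau(\mathbf w))$. A substitution defined on a part of $\mathfrak X$ is extended, when necessary, by fixing the other letters. We say that $\sigma$ \emph{erases} a letter $x$ if $\sigma(x)=\lambda$, and that $\sigma$ is \emph{non-erasing} if there is no such letter.

Semigroups and monoids will be treated together. We put $F=\mathfrak X^+$ in the semigroup case and $F=\mathfrak X^\ast$ in the monoid case. Thus, endomorphisms of $F$ may erase letters in the monoid case only. A \emph{translation} is a map $h\colon F\to F$ of the form $h(\mathbf w)=\mathbf a\,\xi(\mathbf w)\,\mathbf b$, where $\mathbf a,\mathbf b\in\mathfrak X^\ast$ and $\xi$ is an endomorphism of $F$; it \emph{erases} the letters that $\xi$ erases. Translations are closed under composition, and the fully invariant congruences on $F$ are exactly the equivalences preserved by all translations. The fully invariant congruence formed by the identities of a variety $\mathbf V$ is denoted by $\theta_{\mathbf V}$. The map $\mathbf X\mapsto\theta_{\mathbf X}$ is an anti-isomorphism from $L(\mathbf V)$ onto the lattice of fully invariant congruences on $F$ that contain $\theta_{\mathbf V}$.

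\begin{lemma}[{see~\cite[Section~II.14]{Burris-Sankappanavar-81}}]
\label{Lem: deduction}
A pair $(\mathbf v,\mathbf v')$ lies in the fully invariant congruence on $F$ generated by a set of pairs $\Phi$ if and only if there is a sequence $\mathbf v=\mathbf w_0,\mathbf w_1,\dots,\mathbf w_m=\mathbf v'$ in which each set $\{\mathbf w_i,\mathbf w_{i+1}\}$ equals $\{h(\mathbf s),h(\mathbf t)\}$ for some translation $h$ and some $(\mathbf s,\mathbf t)\in\Phi$.\qed
\end{lemma}

The fully invariant congruences on a countable algebra form an algebraic lattice whose compact elements are the finitely generated ones. An interval $[a,b]$ of an algebraic lattice is algebraic, and its compact elements have the form $a\vee c$ with compact $c\le b$. This gives the fact mentioned in the introduction.

\begin{lemma}
\label{Lem: necessity}
If $\mathbf V$ is a variety of at most countable type, then every interval of $L(\mathbf V)$ has the property~\eqref{condition}.\qed
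\end{lemma}

We denote the subgroup lattice of a group $G$ by $\Sub(G)$. T\r{u}ma~\cite{Tuma-89} represented every algebraic lattice as an interval in a subgroup lattice. We need the countable version of this theorem.

\begin{lemma}[{Repnitski\v{\i} and T\r{u}ma~\cite{Repnitskii-Tuma-08}}]
\label{Lem: Tuma}
Every algebraic lattice with at most countably many compact elements is isomorphic to an interval of $\Sub(G)$ for some countable group $G$.\qed
\end{lemma}

Every countable group is a homomorphic image of a subgroup of the free group of rank~2. Passing to preimages, we obtain

\begin{corollary}
\label{Cor: free group}
Every algebraic lattice with at most countably many compact elements is isomorphic to an interval in the subgroup lattice of the free group of rank~$2$.\qed
\end{corollary}

The next result is used only in the proof of Theorem~\ref{Th: criterion}.

\begin{lemma}[{Sapir~\cite{Sapir-87}}]
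\label{Lem: Sapir}
Let $\mathbf V$ be a periodic semigroup variety of finite axiomatic rank in which all groups are locally finite. If some Zimin word is not an isoterm for $\mathbf V$, then $\mathbf V$ is locally finite.\qed
\end{lemma}

\section{Auxiliary results}
\label{Sec: auxiliary results}

Sapir~\cite{Sapir-87} (see also~\cite[Chapter~3]{Sapir-14}) obtained arbitrarily long isoterms over a finite alphabet by iterating one particular substitution. We need the same conclusion for arbitrary products of several substitutions, and therefore give a complete proof. The division of an alphabet into columns comes from Sapir's construction. Lemma~\ref{Lem: labelling} is a form of the technique of free deletions of Bean, Ehrenfeucht and McNulty~\cite{Bean-Ehrenfeucht-McNulty-79}, Zimin~\cite{Zimin-82} and Sapir~\cite{Sapir-87}.

\subsection{Labellings}
\label{Subsec: labellings}
We call a word $\mathbf s$ \emph{unavoidable} if $\tau(\mathbf s)$ is a subword of a Zimin word for some non-erasing substitution $\tau$. (By~\cite{Zimin-82}, this agrees with the usual meaning of the term.) A pair of words $(\mathbf s,\mathbf t)$ is called \emph{$Z$-trivial} if $\tau(\mathbf s)=\tau(\mathbf t)$ for every non-erasing substitution $\tau$ such that $\tau(\mathbf s)$ is a subword of a Zimin word. Empty words are allowed here: $\lambda$ is unavoidable, and $(\lambda,\mathbf t)$ is $Z$-trivial only for $\mathbf t=\lambda$.

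A \emph{labelling} of a non-empty word $\mathbf s$ is a pair $(\ell,r)$ of maps from $\con(\mathbf s)$ to the non-negative integers such that $r(x)=\ell(y)$ whenever $xy$ is a subword of $\mathbf s$. We denote by $\ell(\mathbf s)$ the value of $\ell$ at the first letter of $\mathbf s$, and by $r(\mathbf s)$ the value of $r$ at the last one.

\begin{lemma}
\label{Lem: labelling}
Let $(\ell,r)$ be a labelling of a non-empty word $\mathbf s$, and let $D$ be a subset of $\con(\mathbf s)$ such that $\ell(x)<r(x)$ for all $x\in D$.
\begin{itemize}
\item[(i)] If $\mathbf s_D$ is unavoidable, then so is $\mathbf s$.
\item[(ii)] If $(\mathbf s,\mathbf t)$ is $Z$-trivial, then so is $(\mathbf s_D,\mathbf t_D)$.
\item[(iii)] If $\mathbf s$ is unavoidable and $(\mathbf s,\mathbf t)$ is $Z$-trivial, then $\mathbf t\ne\lambda$, $\con(\mathbf t)\subseteq\con(\mathbf s)$, the pair $(\ell,r)$ is a labelling of $\mathbf t$, $\ell(\mathbf t)=\ell(\mathbf s)$ and $r(\mathbf t)=r(\mathbf s)$.
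\end{itemize}
\end{lemma}

\begin{proof}
Extend $\ell$ and $r$ by zero to the whole of $\mathfrak X$, and choose $j$ such that no label exceeds $N=|\mathbf Z_j|$. For $0\le a\le b\le N$, let $\mathbf Z[a,b]$ be the subword of $\mathbf Z_j$ in positions $a+1,\dots,b$. We call the letters $z_1,\dots,z_j$ \emph{low} and all other letters \emph{high}. Put $z_i^+=z_{i+j}$ and, for a non-empty word $\mathbf w=y_1y_2\cdots y_m$, put
$$
\langle\mathbf w\rangle=y_1^+\,\mathbf Z_j\,y_2^+\,\mathbf Z_j\cdots\mathbf Z_j\,y_m^+.
$$
Induction on $k$ shows that $\mathbf Z_{j+k}=\mathbf Z_j\langle\mathbf Z_k\rangle\mathbf Z_j$. Given a non-erasing substitution $\tau$, we define a non-erasing substitution $\tau^D$ by
$$
\tau^D(x)=
\begin{cases}
\mathbf Z[\ell(x),r(x)]&\text{if}\ x\in D,\\
\mathbf Z[\ell(x),N]\,\langle\tau(x)\rangle\,\mathbf Z[0,r(x)]&\text{if}\ x\notin D.
\end{cases}
$$
Since $(\ell,r)$ is a labelling of $\mathbf s$, we have
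$$
\tau^D(\mathbf s)=
\begin{cases}
\mathbf Z[\ell(\mathbf s),r(\mathbf s)]&\text{if}\ \mathbf s_D=\lambda,\\
\mathbf Z[\ell(\mathbf s),N]\,\langle\tau(\mathbf s_D)\rangle\,\mathbf Z[0,r(\mathbf s)]&\text{if}\ \mathbf s_D\ne\lambda.
\end{cases}
$$

(i), (ii) Suppose that $\tau(\mathbf s_D)$ is a subword of a Zimin word. Then so is $\tau^D(\mathbf s)$, which proves~(i). If $(\mathbf s,\mathbf t)$ is $Z$-trivial, then $\tau^D(\mathbf s)=\tau^D(\mathbf t)$. Deleting the low letters and replacing each $z_i^+$ by $z_i$, we get $\tau(\mathbf s_D)=\tau(\mathbf t_D)$. This proves~(ii).

\smallskip

(iii) Let $\tau(\mathbf s)$ be a subword of a Zimin word. The equality $\tau(\mathbf s)=\tau(\mathbf t)$ holds whatever non-empty values $\tau$ takes outside $\con(\mathbf s)$. Hence $\mathbf t\ne\lambda$ and $\con(\mathbf t)\subseteq\con(\mathbf s)$. Besides, $\tau^\varnothing(\mathbf s)=\tau^\varnothing(\mathbf t)$. Any two successive high letters of $\tau^\varnothing(\mathbf s)$ are separated by $N$ low letters. A subword $xy$ of $\mathbf t$ produces two successive high letters of $\tau^\varnothing(\mathbf t)$ separated by $r(x)+N-\ell(y)$ low letters. Thus $r(x)=\ell(y)$. Counting the low letters before the first high letter and after the last one, we obtain $\ell(\mathbf t)=\ell(\mathbf s)$ and $r(\mathbf t)=r(\mathbf s)$.
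\end{proof}

\subsection{Codes and stable words}
\label{Subsec: codes}
Let an alphabet $B$ be partitioned into $k\ge3$ sets $B_1,\dots,B_k$ called \emph{columns}. A word over $B$ is \emph{cyclically ordered} if, whenever $xy$ is its subword and $x\in B_j$, we have $y\in B_{j+1}$, indices being taken modulo $k$. A substitution $\gamma\colon A^\ast\to B^\ast$ is called a \emph{$k$-code} if all the \emph{codewords} $\gamma(a)$ with $a\in A$ belong to $B_1B_2\cdots B_k$ and the codewords of different letters have no common subword of length~3.

Suppose that $\gamma$ is a $k$-code and $\sigma(\mathbf s)$ is a subword of $\gamma(\mathbf w)$, where $\sigma$ may erase letters. Let $I$ [respectively, $J$] be the set of indices of the columns in which the non-empty words $\sigma(x)$ with $x\in\con(\mathbf s)$ begin [end]. A number $c\in\{1,\dots,k-2\}$ is \emph{admissible} if $c+1,c+2\notin I$ and $c,c+1\notin J$. Every element of $I$ or $J$ rules out at most two numbers. Hence
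\begin{equation}
\label{admissible}
\text{if $|I|,|J|\le n$ and $k\ge4n+3$, then an admissible number exists.}
\end{equation}

Fix an admissible $c$. The \emph{core} of a letter $a\in A$ is the subword of $\gamma(a)$ in positions $c,c+1,c+2$. Different letters have different cores. By admissibility, each occurrence of a letter from $B_c\cup B_{c+1}\cup B_{c+2}$ in a word $\sigma(x)$ with $x\in\con(\mathbf s)$ is a part of a core lying entirely within $\sigma(x)$. Let $\sigma'(x)$ be the word over $A$ that lists, from left to right, the letters whose cores occur in $\sigma(x)$. We call $\sigma'$ the \emph{decoding} of $\sigma$. By construction, $\sigma'(\mathbf s)$ is a subword of $\mathbf w$.

A \emph{gap} is a cyclically ordered word without letters from $B_c\cup B_{c+1}\cup B_{c+2}$, that is, a subword of a word from $B_{c+3}\cdots B_kB_1\cdots B_{c-1}$. A gap is linear and is determined by its content. If $\sigma'(x)=\lambda$, then $\sigma(x)$ is a gap.

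Let $n\ge1$. We call a word $\mathbf w$ \emph{$n$-stable} if the following holds whenever $|\con(\mathbf s)|\le n$, a substitution $\sigma$ is non-erasing and $\sigma(\mathbf s)$ is a subword of $\mathbf w$: the word $\mathbf s$ is unavoidable, and $\sigma(\mathbf s)=\sigma(\mathbf t)$ for every $Z$-trivial pair $(\mathbf s,\mathbf t)$. This requirement is automatically met for $\mathbf s=\lambda$.

\begin{lemma}
\label{Lem: stable}
\quad
\begin{itemize}
\item[(i)] Every linear word is $n$-stable.
\item[(ii)] If $\mathbf w$ is $n$-stable and $\gamma$ is a $k$-code with $k\ge4n+3$, then $\gamma(\mathbf w)$ is $n$-stable.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\sigma$ is non-erasing and $\sigma(\mathbf s)$ is a non-empty linear word, then $\mathbf s=y_1\cdots y_m$ is linear too. Put $\ell(y_i)=i-1$ and $r(y_i)=i$. Lemma~\ref{Lem: labelling}(i) with $D=\con(\mathbf s)$ shows that $\mathbf s$ is unavoidable. By Lemma~\ref{Lem: labelling}(iii), a pair $(\mathbf s,\mathbf t)$ can be $Z$-trivial only for $\mathbf t=\mathbf s$.

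\smallskip

(ii) Let $\mathbf s\ne\lambda$, $|\con(\mathbf s)|\le n$, and let $\sigma(\mathbf s)$ be a subword of $\gamma(\mathbf w)$ for a non-erasing $\sigma$. Using~\eqref{admissible}, choose an admissible number $c$. Let $\sigma'$ be the decoding of $\sigma$ and $D$ be the set of letters of $\mathbf s$ erased by $\sigma'$. If $\sigma(x)$ begins in $B_i$ and ends in $B_j$, then we let $\ell(x)$ and $r(x)$ be the least non-negative residues of $i-c-3$ and $j-c-2$ modulo $k$, respectively. This is a labelling of $\mathbf s$ because $\sigma(\mathbf s)$ is cyclically ordered. For $x\in D$, the word $\sigma(x)$ is a non-empty gap, whence $\ell(x)<r(x)$. The word $\sigma'(\mathbf s_D)=\sigma'(\mathbf s)$ is a subword of the $n$-stable word $\mathbf w$. Therefore, $\mathbf s_D$ is unavoidable, and so is $\mathbf s$ by Lemma~\ref{Lem: labelling}(i).

Now let $(\mathbf s,\mathbf t)$ be $Z$-trivial. By Lemma~\ref{Lem: labelling}(iii), $\con(\mathbf t)\subseteq\con(\mathbf s)$ and $\sigma(\mathbf t)$ is cyclically ordered. By Lemma~\ref{Lem: labelling}(ii) and the $n$-stability of $\mathbf w$, we have $\sigma'(\mathbf s_D)=\sigma'(\mathbf t_D)$. Thus,
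$$
\sigma(\mathbf s)=\mathbf g_0\mathbf c_1\mathbf g_1\cdots\mathbf c_m\mathbf g_m\quad\text{and}\quad\sigma(\mathbf t)=\mathbf g_0'\mathbf c_1\mathbf g_1'\cdots\mathbf c_m\mathbf g_m'
$$
for some $m\ge0$, cores $\mathbf c_i$ and gaps $\mathbf g_i,\mathbf g_i'$. Fix a letter $e\in B\setminus(B_c\cup B_{c+1}\cup B_{c+2})$. It suffices to check that $e$ occurs in $\mathbf g_i$ if and only if it occurs in $\mathbf g_i'$.

We treat $e$ and each core as single symbols and assign a pair of numbers to each symbol. The letter $e$ gets $(0,1)$. The core of $a$ gets $(1,0)$ if $e$ occurs in $\gamma(a)$. All the other cores get $(0,0)$ if $e\in B_1\cup\cdots\cup B_{c-1}$, and $(1,1)$ if $e\in B_{c+3}\cup\cdots\cup B_k$. A sequence of symbols is \emph{matched} if the second number of each symbol equals the first number of the next one. Let us delete from $\gamma(\mathbf w)$ everything except the cores and the occurrences of $e$. Then each codeword turns into a matched sequence that begins and ends with~0 in the former case and with~1 in the latter. So the whole resulting sequence is matched.

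For $x\in\con(\mathbf s)$, let $\pi(x)$ be the sequence obtained from $\sigma(x)$ by the same deletion, and extend $\pi$ to words multiplicatively. The sequence $\pi(\mathbf s)$ is matched. Let $D'$ be the set of letters $x$ with empty $\pi(x)$. Then $D'\subseteq D$, and the pair $(\mathbf s_{D'},\mathbf t_{D'})$ is $Z$-trivial by Lemma~\ref{Lem: labelling}(ii). If $\mathbf s_{D'}=\lambda$, then $\mathbf t_{D'}=\lambda$, and $e$ occurs in neither $\sigma(\mathbf s)$ nor $\sigma(\mathbf t)$.

Suppose that $\mathbf s_{D'}\ne\lambda$. Let $\ell'(x)$ and $r'(x)$ be the very first and the very last numbers in $\pi(x)$. Then $(\ell',r')$ is a labelling of $\mathbf s_{D'}$. If $x\in D\setminus D'$, then $\pi(x)=e$, so that $\ell'(x)<r'(x)$. Since $\mathbf s_D$ is unavoidable, Lemma~\ref{Lem: labelling}(i) shows that $\mathbf s_{D'}$ is unavoidable. Now Lemma~\ref{Lem: labelling}(iii) implies that $\pi(\mathbf t)$ is matched and has the same first and last numbers as $\pi(\mathbf s)$. A matched sequence is determined by these two numbers together with its subsequence of cores: the symbol $e$ cannot stand twice in a row, and it stands exactly where the number has to change from~0 to~1. Hence $\pi(\mathbf s)=\pi(\mathbf t)$, as required.
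\end{proof}

\begin{lemma}
\label{Lem: stable is isoterm}
Let $\mathbf V$ be a variety of semigroups or monoids given by identities in at most $n$ letters. If all Zimin words are isoterms for $\mathbf V$, then so are all non-empty $n$-stable words.
\end{lemma}

\begin{proof}
Suppose that an $n$-stable word $\mathbf w$ is not an isoterm. By Lemma~\ref{Lem: deduction}, there are an identity $\mathbf s\approx\mathbf t$ of $\mathbf V$ in at most $n$ letters and an endomorphism $\xi$ of $F$ such that $\xi(\mathbf s)$ is a subword of $\mathbf w$ and $\xi(\mathbf s)\ne\xi(\mathbf t)$. In the monoid case, we may delete from $\mathbf s$ and $\mathbf t$ the letters erased by $\xi$. Thus, in either case we may assume that $\xi$ is non-erasing. The pair $(\mathbf s,\mathbf t)$ is $Z$-trivial because Zimin words are isoterms for $\mathbf V$. This contradicts the $n$-stability of $\mathbf w$.
\end{proof}

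\section{Certain rigid families of words}
\label{Sec: rigid}

Let $\mathbf u$ be a non-empty word and $\Sigma=\con(\mathbf u)$. Let $M$ be a set of non-erasing substitutions $\Sigma^\ast\to\Sigma^\ast$ that contains the identity map, is closed under composition and satisfies $\con(\mu(\mathbf u))=\Sigma$ for all $\mu\in M$. We call the pair $(\mathbf u,M)$ \emph{rigid} if, for every substitution $\sigma\colon\Sigma^\ast\to\mathfrak X^\ast$ and every $\mu\in M$, the following hold:
\begin{itemize}
\item[(R1)] if $\sigma(\mathbf u)$ is a non-empty subword of $\mu(\mathbf u)$, then $\sigma=\mu$;
\item[(R2)] if $\sigma\mu\in M$, then $\sigma\in M$.
\end{itemize}
Note that $\sigma$ is allowed to erase letters. The constructions of partition lattices in~\cite{Burris-Nelson-71,Gusev-24,Jezek-76} use words that cannot be mapped into each other in a non-trivial way. In contrast, the words $\mu(\mathbf u)$ can be mapped onto each other, but only by elements of $M$. The aim of this section is the following

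\begin{proposition}
\label{Prop: rigid}
For every $n\ge1$, there is a rigid pair $(\mathbf u,M)$ such that $M$ is a free monoid of rank~$3$ and all the words $\mu(\mathbf u)$ with $\mu\in M$ are $n$-stable.
\end{proposition}

Throughout the section, $p$ is a prime with $p\ge4n+3$, and $q=p^2$. In particular, $p\ge7$ and $q\ge4p+3$.

\subsection{The monoid $M$}
\label{Subsec: M}
Let $K=\{f_1,\dots,f_q\}$ be the field of order $q$. We partition the alphabet $\Sigma=K\times K$ into the columns $B_j=\{f_j\}\times K$. For a permutation $\pi$ of $K$, define a substitution $\gamma_\pi\colon\Sigma^\ast\to\Sigma^\ast$ by
$$
\gamma_\pi(d,v)=\prod_{j=1}^q\bigl(f_j,\ \pi(v)+df_j\bigr).
$$
The words $\gamma_\pi(x)$ with $x\in\Sigma$ list the graphs of the affine functions on $K$, each exactly once. Hence every letter occurs in $q$ of these words, and two letters from different columns occur together in exactly one of them. In particular, $\gamma_\pi$ is a $q$-code.

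Let $\Gamma$ consist of the three substitutions $\gamma_\pi$ in which $\pi$ is the identity map or one of the transpositions $(0\ 1)$ and $(0\ 2)$. Let $M$ be the monoid generated by $\Gamma$. If $\mu$ is a product of $m$ elements of $\Gamma$, then $|\mu(x)|=q^m$ for all $x\in\Sigma$. The next assertion is evident for $\mu\in\Gamma$ and is inherited by products.

\begin{lemma}
\label{Lem: positions}
For any $\mu\in M$ and any position $i$, the map that sends $x\in\Sigma$ to the $i$th letter of $\mu(x)$ takes each column bijectively onto a column.\qed
\end{lemma}

\begin{lemma}
\label{Lem: free}
Let $\sigma\colon\Sigma^\ast\to\mathfrak X^\ast$ be a substitution and $\sigma\gamma=\gamma_1\cdots\gamma_m$, where $m\ge0$ and $\gamma,\gamma_1,\dots,\gamma_m\in\Gamma$. Then $m\ge1$, $\gamma=\gamma_m$ and $\sigma=\gamma_1\cdots\gamma_{m-1}$.
\end{lemma}

\begin{proof}
Put $\mu=\sigma\gamma$ and take $e\in B_j$. Summing the lengths of the images under $\sigma$ of the $q$ codewords of $\gamma$ that contain $e$, we get
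$$
q\,|\sigma(e)|+\sum_{e'\notin B_j}|\sigma(e')|=q^{m+1}.
$$
So $|\sigma(e)|$ depends on $j$ only. Therefore, for each position $i\le q^m$, there is an index $j=j(i)$, independent of $x$, such that position $i$ of $\mu(x)$ falls in the image under $\sigma$ of the $j$th letter of $\gamma(x)$. Moreover, the $i$th letter of $\mu(x)$ is a function of the $j$th letter of $\gamma(x)$. The latter takes only $q$ values, while $|\Sigma|=q^2$. Hence $m\ge1$.

Let $\mu'=\gamma_1\cdots\gamma_{m-1}$, $\gamma=\gamma_\pi$ and $\gamma_m=\gamma_{\pi'}$. Position $i$ of $\mu(x)=\mu'\gamma_m(x)$ falls in the image under $\mu'$ of the $j'$th letter of $\gamma_m(x)$ for some $j'=j'(i)$. By Lemma~\ref{Lem: positions}, this letter is determined by the $i$th letter of $\mu(x)$, and hence by the $j$th letter of $\gamma(x)$. Thus, there is a map $\rho\colon K\to K$ with
$$
\pi'(v)+df_{j'}=\rho\bigl(\pi(v)+df_j\bigr)\quad\text{for all}\ d,v\in K.
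$$
Putting $d=0$, we see that $\rho=\pi'\pi^{-1}$. Putting $v=\pi^{-1}(0)$, we obtain
\begin{equation}
\label{rho}
\rho(df_j)=\rho(0)+df_{j'}\quad\text{for all}\ d\in K.
\end{equation}
If $i$ is chosen so that $f_{j'}\ne0$, then~\eqref{rho} shows that $f_j\ne0$ and that $\rho$ is an affine function. But $\rho$ fixes all elements other than $0$, $1$ and $2$. Hence $\rho$ is the identity map, that is, $\gamma=\gamma_m$. Now~\eqref{rho} gives $j(i)=j'(i)$ for every $i$. This means that $\sigma$ and $\mu'$ agree on every letter of every codeword of $\gamma$, whence $\sigma=\mu'$.
\end{proof}

\subsection{The word $\mathbf u$}
\label{Subsec: u}
We group the $q$ columns into $p$ \emph{zones} $C_0,\dots,C_{p-1}$, each of which is a union of $p$ columns. Indices of zones are taken modulo $p$. Let $E$ be the field of order $p^3$, with the prime subfield $\{0,1,\dots,p-1\}$, and let $\varepsilon$ be an element of $E$ outside this subfield. Since $|C_j|=p^3$, we can enumerate the letters of $C_j$ as $[j,v]$ with $v\in E$. For $a,b\in E$, put
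$$
\mathbf p_{a,b}=\prod_{j=0}^{p-1}[j,\ a+bj],\qquad\mathbf q_{a,b}=\prod_{j=0}^{p-1}[j,\ a+b(j+\varepsilon)+j^2].
$$
Ordering the set $E\times E$ arbitrarily, we define
$$
\mathbf u=\prod_{(a,b)\in E\times E}\mathbf p_{a,b}\,\mathbf q_{a,b}.
$$

\begin{lemma}
\label{Lem: u}
\quad
\begin{itemize}
\item[(i)] The word $\mathbf u$ is $n$-stable.
\item[(ii)] Every letter from $\Sigma$ occurs in $\mathbf u$ exactly $2p^3$ times.
\item[(iii)] For any $x,y\in\Sigma$, the word $\mathbf u$ has a subword $x\mathbf wy$ with $|\mathbf w|<p$. In particular, $xy$ is a subword of $\mathbf u$ whenever $x\in C_j$ and $y\in C_{j+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $[j,v_0][j+1,v_1][j+2,v_2]$ be a subword of $\mathbf p_{a,b}$ or $\mathbf q_{a,b}$. The element $v_0-2v_1+v_2$ equals $0$ in the first case and $2$ in the second one. Once the case is known, $v_0$ and $v_1$ determine $a$ and $b$. Thus, $\mathbf u$ is the image of a linear word under a $p$-code whose columns are the zones, and Lemma~\ref{Lem: stable} applies.

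\smallskip

(ii) For a given letter and a given $b$, there is exactly one $a$ such that the letter occurs in $\mathbf p_{a,b}$, and the same is true for $\mathbf q_{a,b}$.

\smallskip

(iii) Let $x=[j,v]$ and $y=[j',v']$. If $j<j'$, then both letters occur in some word $\mathbf p_{a,b}$. If $j'\le j$, then we solve the system $a+bj=v$, $a+b(j'+\varepsilon)+(j')^2=v'$, which is possible since $j\ne j'+\varepsilon$. The required subword then lies in $\mathbf p_{a,b}\mathbf q_{a,b}$. If $y\in C_{j+1}$, then $p$ divides $|\mathbf w|$, whence $\mathbf w=\lambda$.
\end{proof}

\subsection{Rigidity}
\label{Subsec: rigidity}

\begin{lemma}
\label{Lem: R1}
The pair $(\mathbf u,M)$ satisfies \textup{(R1)}.
\end{lemma}

\begin{proof}
Fix an occurrence of a non-empty word $\sigma(\mathbf u)$ in $\mu(\mathbf u)$. We use induction on the length of $\mu$ as a product of elements of $\Gamma$.

\smallskip

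\emph{Induction base}. Let $\mu$ be the identity map and $Y=\con(\sigma(\mathbf u))$. By Lemma~\ref{Lem: u}(ii), every letter from $Y$ occurs in exactly one word $\sigma(x)$, occurs there once, and has all its occurrences in $\mathbf u$ inside the fixed occurrence of $\sigma(\mathbf u)$. Thus, the letters from $Y$ fill a set of consecutive positions of $\mathbf u$. So $\mathbf u$ has at most one subword $xy$ with $x\in Y$ and $y\notin Y$.

Consider the directed graph on $\Sigma$ with the edges $x\to y$, where $x\in C_j$ and $y\in C_{j+1}$ for some $j$. Each edge is a subword of $\mathbf u$ by Lemma~\ref{Lem: u}(iii). Since each zone has more than one letter, this graph stays strongly connected after the removal of any one edge. Hence at least two edges leave each non-empty proper subset of $\Sigma$. It follows that $Y=\Sigma$ and $\sigma(\mathbf u)=\mathbf u$. If some word $\sigma(x)$ began with two letters $ee'$, then every occurrence of $e$ in $\mathbf u$ would be followed by $e'$, contrary to Lemma~\ref{Lem: u}(iii). Therefore, $|\sigma(x)|\le1$ for all $x$. Now the equality $\sigma(\mathbf u)=\mathbf u$ forces $\sigma$ to be the identity map.

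\smallskip

\emph{Induction step}. Let $\mu=\gamma\mu'$ with $\gamma\in\Gamma$, and let $X$ be the set of letters from $\Sigma$ that $\sigma$ does not erase. Take a zone $C$ that meets $X$, and let $C'$ be the next zone in the cyclic order that meets $X$ (possibly $C'=C$). For any $x\in C\cap X$ and $y\in C'\cap X$, the word $\mathbf w$ from Lemma~\ref{Lem: u}(iii) has no letters from $X$. Hence $\sigma(x)\sigma(y)$ is a subword of $\gamma(\mu'(\mathbf u))$, which is cyclically ordered with respect to $B_1,\dots,B_q$. Consequently, the columns in which a non-empty word $\sigma(x)$ begins and ends depend only on the zone of $x$.

There are $p$ zones and $q\ge4p+3$. So~\eqref{admissible} provides an admissible number $c$ for the code $\gamma$. Let $\sigma'$ be the decoding of $\sigma$. The word $\sigma(\mathbf u)$ is not linear and hence is not a gap. Thus, $\sigma'(\mathbf u)$ is a non-empty subword of $\mu'(\mathbf u)$, and $\sigma'=\mu'$ by the induction assumption. In particular, $X=\Sigma$. Moreover, for each occurrence of a letter $x$ in $\mathbf u$, the corresponding occurrences of $\sigma(x)$ and $\mu(x)$ in $\mu(\mathbf u)$ contain the same occurrences of cores.

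Let the words $\sigma(x)$ with $x\in C_j$ end in the column $B_i$. We claim that $i=q$. By admissibility, either $i<c$ or $i\ge c+2$. Recall that $xy$ is a subword of $\mathbf u$ for all $x\in C_j$ and $y\in C_{j+1}$. If $i<c$, then $\sigma(x)$ ends with the first $i$ letters of $\mu(y)$. Fixing $x$, we see that the first letter of $\mu(y)$ is the same for all $y\in C_{j+1}$. If $c+2\le i<q$, then $\sigma(y)$ begins with the last $q-i$ letters of $\mu(x)$. Fixing $y$, we see that the last letter of $\mu(x)$ is the same for all $x\in C_j$. Both conclusions contradict Lemma~\ref{Lem: positions} because every zone contains a column. The claim is proved.

Thus, all the words $\sigma(x)$ end in $B_q$. Every letter has a non-initial occurrence in $\mathbf u$, so all these words begin in $B_1$. Hence each of them is a product of codewords of $\gamma$, and $\sigma=\gamma\sigma'=\mu$.
\end{proof}

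\begin{proof}[Proof of Proposition~\ref{Prop: rigid}]
For each $\gamma\in\Gamma$, every letter from $\Sigma$ occurs in some codeword of $\gamma$. Hence $\con(\mu(\mathbf u))=\Sigma$ for all $\mu\in M$. Repeated application of Lemma~\ref{Lem: free} shows that $M$ is freely generated by $\Gamma$ and that (R2) holds. The condition (R1) is Lemma~\ref{Lem: R1}. Finally, the words $\mu(\mathbf u)$ are $n$-stable by Lemmas~\ref{Lem: u}(i) and~\ref{Lem: stable}(ii).
\end{proof}

\section{Certain intervals of fully invariant congruences}
\label{Sec: intervals}

Throughout this section, $(\mathbf u,M)$ is an arbitrary rigid pair, $\Sigma=\con(\mathbf u)$, and $\mu\mapsto\overline\mu$ is a homomorphism of $M$ onto a group $G$. We put $W=\{\mu(\mathbf u)\mid\mu\in M\}$.

\begin{proposition}
\label{Prop: Sub(G)}
If all words from $W$ are isoterms for a variety $\mathbf V$ of semigroups or monoids, then some interval of $L(\mathbf V)$ is anti-isomorphic to $\Sub(G)$.
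\end{proposition}

\subsection{The congruences $\alpha_H$}
\label{Subsec: alpha_H}
By (R1), different elements of $M$ give different words of $W$. So we can define a map $\nu$ from $\mathfrak X^\ast$ to the group $G$ with a zero adjoined by putting $\nu(\mu(\mathbf u))=\overline\mu$ for $\mu\in M$ and $\nu(\mathbf w)=0$ for $\mathbf w\notin W$.

\begin{lemma}
\label{Lem: nu}
Let $\mathbf a,\mathbf b\in\mathfrak X^\ast$ and $\mu\in M$, and let $\sigma\colon\Sigma^\ast\to\mathfrak X^\ast$ be a substitution with $\sigma(\mathbf u)\ne\lambda$.
\begin{itemize}
\item[(i)] If $\mathbf a\,\sigma\mu(\mathbf u)\,\mathbf b\in W$, then $\mathbf a=\mathbf b=\lambda$ and $\sigma\in M$.
\item[(ii)] $\nu(\mathbf a\,\sigma\mu(\mathbf u)\,\mathbf b)=\nu(\mathbf a\,\sigma(\mathbf u)\,\mathbf b)\cdot\overline\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\mathbf a\,\sigma\mu(\mathbf u)\,\mathbf b=\mu_0(\mathbf u)$ with $\mu_0\in M$. The word $\sigma\mu(\mathbf u)$ is non-empty because $\con(\mu(\mathbf u))=\Sigma$. Hence $\sigma\mu=\mu_0$ by (R1). Then $\mathbf a=\mathbf b=\lambda$, and $\sigma\in M$ by (R2).

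\smallskip

(ii) If either side is non-zero, then (i), applied to $\mu$ or to the identity map, gives $\mathbf a=\mathbf b=\lambda$ and $\sigma\in M$. Then both sides equal $\overline\sigma\cdot\overline\mu$.
\end{proof}

For $\mathbf v,\mathbf v'\in F$, we write $\mathbf v\sim\mathbf v'$ if $\nu(h(\mathbf v))=\nu(h(\mathbf v'))$ for every translation $h$. Clearly, $\sim$ is a fully invariant congruence on $F$. For $\mu,\mu'\in M$, we have
\begin{equation}
\label{same value}
\overline\mu=\overline{\mu'}\quad\Longrightarrow\quad\mu(\mathbf u)\sim\mu'(\mathbf u).
\end{equation}
Indeed, a translation that erases all of $\Sigma$ takes the same value at both words, and Lemma~\ref{Lem: nu}(ii) applies to any other translation.

For a subgroup $H$ of $G$, let $\alpha_H$ be the fully invariant congruence on $F$ generated by $\sim$ and the pairs $(\mathbf u,\mu(\mathbf u))$ with $\overline\mu\in H$.

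\begin{lemma}
\label{Lem: cosets}
If $\mathbf v\in W$ and $\mathbf v\,\alpha_H\,\mathbf v'$, then $\mathbf v'\in W$ and $\nu(\mathbf v)H=\nu(\mathbf v')H$. In particular, $\mathbf u\,\alpha_H\,\mu(\mathbf u)$ if and only if $\overline\mu\in H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem: deduction}, we may assume that either $\mathbf v\sim\mathbf v'$ or $\{\mathbf v,\mathbf v'\}=\{h(\mathbf u),h(\mu(\mathbf u))\}$, where $h$ is a translation and $\overline\mu\in H$. In the first case, $\nu(\mathbf v)=\nu(\mathbf v')$. In the second one, either $h$ erases all of $\Sigma$ and $\mathbf v=\mathbf v'$, or Lemma~\ref{Lem: nu}(ii) applies.
\end{proof}

\subsection{Reduction of deductions}
\label{Subsec: reduction}
A \emph{trace} of a word $\mathbf v\in F$ is a translation $h$ with $h(\mathbf v)\in W$. By Lemma~\ref{Lem: cosets}, all words in one $\alpha_G$-class have the same traces. If they have at least one trace, then they also have the same content. Indeed, otherwise we could take a letter that occurs in just one of two such words and redefine a trace so that it sends this letter to a letter outside $\Sigma$; the result would be a trace of exactly one of the two words.

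Two letters of $\mathbf v$, not necessarily different, are \emph{linked in} $\mathbf v$ if some trace of $\mathbf v$ erases neither of them. Lemma~\ref{Lem: nu}(i) implies the following fact.

\begin{lemma}
\label{Lem: traces}
Let $\mathbf v=\mathbf a\,\sigma(\mathbf u)\,\mathbf b$, where $\sigma$ is a substitution. Every trace of $\mathbf v$ erases either all letters of $\sigma(\mathbf u)$ or all letters of $\mathbf a\mathbf b$. Hence a letter that is linked in $\mathbf v$ with a letter of $\sigma(\mathbf u)$ belongs to $\con(\sigma(\mathbf u))\setminus\con(\mathbf a\mathbf b)$.\qed
\end{lemma}

We call a substitution $\sigma\colon\Sigma^\ast\to\mathfrak X^\ast$ \emph{reversible} if $\xi\sigma\in M$ for some endomorphism $\xi$ of $F$. A reversible substitution is non-erasing. Multiplying $\xi$ on the left by a suitable element of $M$, we can always arrange that $\overline{\xi\sigma}=1$.

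The next lemma says that, modulo $\sim$, a deduction of any length amounts to independent single steps performed on disjoint alphabets.

\begin{lemma}
\label{Lem: reduction}
If $\mathbf v\,\alpha_G\,\mathbf v'$, then there are $m\ge0$, reversible substitutions $\sigma_1,\dots,\sigma_m$, elements $\mu_1,\dots,\mu_m\in M$ and a word $\mathbf r\in\mathfrak X^\ast$ such that
\begin{equation}
\label{normal form}
\mathbf v\sim\sigma_1(\mathbf u)\cdots\sigma_m(\mathbf u)\,\mathbf r,\qquad\mathbf v'\sim\sigma_1\mu_1(\mathbf u)\cdots\sigma_m\mu_m(\mathbf u)\,\mathbf r,
\end{equation}
and the contents of $\sigma_1(\mathbf u),\dots,\sigma_m(\mathbf u),\mathbf r$ are pairwise disjoint subsets of $\con(\mathbf v)$. In the semigroup case, either $m=0$, or $m=1$ and $\mathbf r=\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem: deduction}, two $\alpha_G$-related words are connected by a sequence of steps, each of which either stays within a $\sim$-class or has the form
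\begin{equation}
\label{step}
\mathbf a\,\sigma\mu'(\mathbf u)\,\mathbf b\longrightarrow\mathbf a\,\sigma\mu''(\mathbf u)\,\mathbf b,
\end{equation}
where $\mu',\mu''\in M$ and $\sigma$ is an endomorphism of $F$ with $\sigma(\mathbf u)\ne\lambda$.

We use induction on $|\con(\mathbf v)|$. If $\mathbf v\sim\mathbf v'$, then we take $m=0$ and $\mathbf r=\mathbf v$. Otherwise, consider a sequence of steps from $\mathbf v$ to $\mathbf v'$ and the first step in it that leaves the $\sim$-class of $\mathbf v$. It has the form~\eqref{step}. Since its two sides are not $\sim$-related, they have a trace $h_0$ that does not erase some letter $x_0$ of $\sigma(\mathbf u)$. Thus, $\mathbf v\sim\mathbf a\,\sigma_0(\mathbf u)\,\mathbf b$, where $\sigma_0=\sigma\mu'$ and $x_0\in\con(\sigma_0(\mathbf u))$. All words in the $\alpha_G$-class of $\mathbf v$ have the trace $h_0$ and hence the same content.

Let $Y$ be the set of letters that are connected with $x_0$ by a chain of links in $\mathbf v$. Then $x_0\in Y$ and
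\begin{equation}
\label{dichotomy}
\text{every trace of $\mathbf v$ erases either all of $Y$ or all of $\con(\mathbf v)\setminus Y$.}
\end{equation}
In the semigroup case, $Y=\con(\mathbf v)$, so that no letters are actually deleted in what follows. The rest of the proof is divided into three parts.

\smallskip

\emph{The word $\mathbf v(Y)$}. By Lemma~\ref{Lem: traces}, $Y\subseteq\con(\sigma_0(\mathbf u))\setminus\con(\mathbf a\mathbf b)$. Deleting the letters outside $Y$, we get $\mathbf v(Y)\sim\sigma_1(\mathbf u)$, where $\sigma_1(x)=(\sigma_0(x))(Y)$ for $x\in\Sigma$ and $\con(\sigma_1(\mathbf u))=Y$. By~\eqref{dichotomy}, every trace of $\mathbf v$ that does not erase all of $Y$ is a trace of $\mathbf v(Y)$. This has two consequences. First, $h_0$ is a trace of $\sigma_1(\mathbf u)$, so that $\sigma_1$ is reversible by Lemma~\ref{Lem: nu}(i). Second, any two letters from $Y$, equal or not, are connected by a non-empty chain of links in $\mathbf v(Y)$.

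\smallskip

\emph{The word $\mathbf v'(Y)$}. We claim that every word in the $\alpha_G$-class of $\mathbf v(Y)$ is $\sim$-related to $\sigma_1\mu(\mathbf u)$ for some $\mu\in M$. It suffices to show that this property passes from the left-hand side of an arbitrary step~\eqref{step} within this class to its right-hand side. So let $\mathbf a\,\sigma\mu'(\mathbf u)\,\mathbf b\sim\sigma_1\mu(\mathbf u)$ for such a step. The left-hand side has content $Y$ and the same traces as $\mathbf v(Y)$. Since the letters from $Y$ are connected by links, Lemma~\ref{Lem: traces} gives $\con(\sigma(\mathbf u))=Y$ and $\mathbf a=\mathbf b=\lambda$. Choose $\kappa\in M$ with $\overline{\mu''}=\overline{\mu'}\cdot\overline\kappa$. If a translation $h$ does not erase all of $Y$, then Lemma~\ref{Lem: nu}(ii) yields
$$
\nu\bigl(h(\sigma\mu''(\mathbf u))\bigr)=\nu\bigl(h(\sigma\mu'(\mathbf u))\bigr)\,\overline\kappa=\nu\bigl(h(\sigma_1\mu(\mathbf u))\bigr)\,\overline\kappa=\nu\bigl(h(\sigma_1\mu\kappa(\mathbf u))\bigr).
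$$
If $h$ erases all of $Y$, then $h(\sigma\mu''(\mathbf u))=h(\sigma_1\mu\kappa(\mathbf u))$. Thus $\sigma\mu''(\mathbf u)\sim\sigma_1\mu\kappa(\mathbf u)$, and the claim follows. In particular, $\mathbf v'(Y)\sim\sigma_1\mu_1(\mathbf u)$ for some $\mu_1\in M$. If $Y=\con(\mathbf v)$, then we are done, with $m=1$ and $\mathbf r=\lambda$. This settles the semigroup case.

\smallskip

\emph{The remaining letters}. Let $h$ be a trace of $\mathbf v$ or of $\mathbf v(Y)\mathbf v_Y$. Then $h$ erases either all of $Y$ or all of $\con(\mathbf v)\setminus Y$. For the first word this is~\eqref{dichotomy}; for the second it follows from Lemma~\ref{Lem: traces} because $\mathbf v(Y)\mathbf v_Y\sim\sigma_1(\mathbf u)\mathbf v_Y$. In either case, $h(\mathbf v)=h(\mathbf v(Y)\mathbf v_Y)$. Therefore,
$$
\mathbf v\sim\mathbf v(Y)\mathbf v_Y\sim\sigma_1(\mathbf u)\mathbf v_Y.
$$
The word $\mathbf v'$ has the same content and traces as $\mathbf v$, so the same argument gives $\mathbf v'\sim\sigma_1\mu_1(\mathbf u)\mathbf v'_Y$. It remains to apply the induction assumption to the $\alpha_G$-related words $\mathbf v_Y$ and $\mathbf v'_Y$.
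\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Sub(G)}]
If $\mathbf v\,\theta_{\mathbf V}\,\mathbf v'$ and $h$ is a translation, then the words $h(\mathbf v)$ and $h(\mathbf v')$ either coincide or both lie outside $W$, because $W$ consists of isoterms. Hence $\theta_{\mathbf V}$ is contained in $\sim$. So it suffices to prove that $H\mapsto\alpha_H$ is an isomorphism from $\Sub(G)$ onto the interval $[{\sim},\alpha_G]$ of the lattice of fully invariant congruences on $F$. By Lemma~\ref{Lem: cosets}, $\alpha_H\subseteq\alpha_{H'}$ if and only if $H\subseteq H'$. Only surjectivity remains to be checked.

Let $\theta\in[{\sim},\alpha_G]$ and $H=\{\overline\mu\mid\mu\in M,\ \mathbf u\,\theta\,\mu(\mathbf u)\}$. By~\eqref{same value}, $\mathbf u\,\theta\,\mu(\mathbf u)$ for every $\mu\in M$ with $\overline\mu\in H$. If $\overline\mu,\overline{\mu'}\in H$, then $\mathbf u\,\theta\,\mu(\mathbf u)\,\theta\,\mu\mu'(\mathbf u)$. If $\overline\mu\in H$ and $\overline\kappa=\overline\mu^{\,-1}$, then $\kappa(\mathbf u)\,\theta\,\kappa\mu(\mathbf u)\sim\mathbf u$. Thus, $H$ is a subgroup of $G$ and $\alpha_H\subseteq\theta$.

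Conversely, let $\mathbf v\,\theta\,\mathbf v'$, and apply Lemma~\ref{Lem: reduction}. For each $i$, we delete from~\eqref{normal form} the letters outside $\con(\sigma_i(\mathbf u))$; in the semigroup case there are none. This gives $\sigma_i(\mathbf u)\,\theta\,\sigma_i\mu_i(\mathbf u)$. Take an endomorphism $\xi$ with $\xi\sigma_i\in M$ and $\overline{\xi\sigma_i}=1$. By~\eqref{same value},
$$
\mathbf u\sim\xi\sigma_i(\mathbf u)\ \theta\ \xi\sigma_i\mu_i(\mathbf u)\sim\mu_i(\mathbf u).
$$
Hence $\overline{\mu_i}\in H$ for all $i$, and~\eqref{normal form} shows that $\mathbf v\,\alpha_H\,\mathbf v'$. Thus $\theta=\alpha_H$.
\end{proof}

\section{Proof of main results}
\label{Sec: proofs}

\begin{proof}[Proof of Theorem~\ref{Th: Zimin}]
Let $\mathbf V$ be given by identities in at most $n$ letters, and let $(\mathbf u,M)$ be the rigid pair from Proposition~\ref{Prop: rigid}. All the words $\mu(\mathbf u)$ are isoterms for $\mathbf V$ by Lemma~\ref{Lem: stable is isoterm}. The free group $G$ with free generators $a$ and $b$ is generated as a monoid by $a$, $b$ and $(ab)^{-1}$. Hence it is a homomorphic image of $M$. By Proposition~\ref{Prop: Sub(G)}, some interval of $L(\mathbf V)$ is anti-isomorphic to $\Sub(G)$. Corollary~\ref{Cor: free group} now shows that $\mathbf V$ is interval universal.
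\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th: intervals}]
\emph{Necessity} of the condition c) is Lemma~\ref{Lem: necessity}. \emph{Sufficiency} is Theorem~\ref{Th: Zimin} applied to the varieties of all semigroups and of all monoids.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th: criterion}]
The implication d)$\,\Rightarrow\,$a) is Theorem~\ref{Th: Zimin}. The partition lattice of a countably infinite set is algebraic and has countably many compact elements, whence a)$\,\Rightarrow\,$b). The partitions of the rational plane into cosets of its subspaces form a sublattice isomorphic to the self-dual lattice $M_\omega$, whence b)$\,\Rightarrow\,$c).

\smallskip

c)$\,\Rightarrow\,$d) Suppose that $L(\mathbf V)$ has a sublattice $N\cong M_\omega$, while $\mathbf V$ satisfies a non-trivial identity $\mathbf Z_k\approx\mathbf w$. Multiplying this identity by $z_{k+1}\mathbf Z_k$ on the right, we may assume that $\mathbf w\ne\lambda$. The lattice $N$ is simple and infinite. Hence every homomorphism or dual homomorphism from $N$ with a finite image is constant. Each variety is either periodic or overcommutative, that is, contains all commutative semigroups [monoids]. Periodic varieties form an ideal and overcommutative ones form the complementary filter. This yields a homomorphism to the 2-element chain, so one of the following two cases holds.

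\smallskip

\emph{Case 1}: all varieties from $N$ are overcommutative. Then each letter has equally many occurrences in the two sides of any of their identities. So the finite set $T_m$ of words from $F$ of length at most $m$ in the letters $z_1,\dots,z_m$ is a union of $\theta_{\mathbf X}$-classes for every $\mathbf X\in N$. Therefore, the map that sends $\mathbf X$ to the restriction of $\theta_{\mathbf X}$ to $T_m$ is a dual homomorphism from $N$ to the partition lattice of $T_m$. All these maps are constant. But together they separate the elements of $N$, a contradiction.

\smallskip

\emph{Case 2}: all varieties from $N$ are periodic. Since $N$ has a greatest element, they lie in the subvariety $\mathbf U$ of $\mathbf V$ given by some identity $x^a\approx x^{a+b}$ with $a,b\ge1$. We claim that $\mathbf U$ is locally finite. In the semigroup case, this is Lemma~\ref{Lem: Sapir}. In the monoid case, choose $n$ such that the identity $\mathbf Z_k\approx\mathbf w$ and all identities from some basis of $\mathbf U$ involve fewer than $n$ letters. Let $\mathbf U'$ be the semigroup variety given by all identities of $\mathbf U$ that have non-empty sides and involve at most $n$ letters. For each identity $\mathbf s\approx\mathbf t$ from the basis, $\mathbf U'$ satisfies $\mathbf sy\approx\mathbf ty$. Hence every group from $\mathbf U'$ lies in $\mathbf U$ and is locally finite. By Lemma~\ref{Lem: Sapir}, $\mathbf U'$ is locally finite. It contains the semigroup reducts of all monoids from $\mathbf U$, and the claim follows.

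Now let $T_m$ be the set of all words from $F$ in the letters $z_1,\dots,z_m$. The restriction of fully invariant congruences to $T_m$ evidently preserves intersections. It preserves joins too, since any sequence of words connecting two words from $T_m$ can be moved into $T_m$ by substituting $z_1$ for each letter $z_i$ with $i>m$. As $\mathbf U$ is locally finite, the congruences $\theta_{\mathbf X}$ with $\mathbf X\in N$ have only finitely many restrictions to $T_m$. We arrive at the same contradiction as in Case~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: endomorphisms}]
Let $P$ be the lattice of all subsets of a countably infinite set. Both $\mathbb{MON}$ and $P$ have the property~\eqref{condition}, and so does their direct product. By Theorem~\ref{Th: intervals}, $\mathbb{MON}\times P$ is isomorphic to an interval of $\mathbb{MON}$. The images of the intervals $\mathbb{MON}\times\{S\}$ with $S\in P$ are as required.
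\end{proof}

\section{Permutability and the locally finite case}
\label{Sec: remarks}

The correspondence $H\mapsto\alpha_H$ from Section~\ref{Sec: intervals} retains more than the lattice structure. It also detects the permutability of fully invariant congruences, the property studied in~\cite{Gusev-Vernikov-21}.

\begin{remark}
\label{Rem: permutability}
For subgroups $H$ and $H'$ of $G$, the congruences $\alpha_H$ and $\alpha_{H'}$ permute if and only if $HH'=H'H$.
\end{remark}

\begin{proof}
\emph{Necessity}. Let $\overline\mu\in H\vee H'$. Then $(\mathbf u,\mu(\mathbf u))\in\alpha_H\vee\alpha_{H'}$, so that $\mathbf u\,\alpha_H\,\mathbf w\,\alpha_{H'}\,\mu(\mathbf u)$ for some word $\mathbf w$. By Lemma~\ref{Lem: cosets}, $\nu(\mathbf w)\in H$ and $\overline\mu\in\nu(\mathbf w)H'$. Thus, $HH'$ is the subgroup $H\vee H'$, whence $HH'=H'H$.

\smallskip

\emph{Sufficiency}. Let $(\mathbf v,\mathbf v')\in\alpha_H\vee\alpha_{H'}=\alpha_{HH'}$. As in the proof of Proposition~\ref{Prop: Sub(G)}, we have~\eqref{normal form} with $\overline{\mu_i}\in HH'$ for all $i$. Choose $\kappa_i,\kappa_i'\in M$ with $\overline{\kappa_i}\in H$, $\overline{\kappa_i'}\in H'$ and $\overline{\kappa_i\kappa_i'}=\overline{\mu_i}$. By~\eqref{same value}, the word $\mathbf w=\sigma_1\kappa_1(\mathbf u)\cdots\sigma_m\kappa_m(\mathbf u)\,\mathbf r$ satisfies $\mathbf v\,\alpha_H\,\mathbf w\,\alpha_{H'}\,\mathbf v'$. So the product $\alpha_H\alpha_{H'}$ coincides with the join, and the two congruences permute.
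\end{proof}

The argument in Case~2 of the proof of Theorem~\ref{Th: criterion} shows that no locally finite variety is interval universal. Nevertheless, Proposition~\ref{Prop: Sub(G)} applies to such varieties when $G$ is finite. Let $S(x^2y^2,xyxy)$ be the Rees quotient of $\mathfrak X^\ast$ by the ideal of all words that are subwords of neither $x^2y^2$ nor $xyxy$. These two words are isoterms for the variety $\var S(x^2y^2,xyxy)$ generated by this finite monoid (Jackson~\cite[Lemma~3.3]{Jackson-05}).

\begin{remark}
\label{Rem: finite groups}
For every finite group $G$, the lattice $\Sub(G)$ is anti-isomorphic to an interval of $L(\var S(x^2y^2,xyxy))$.
\end{remark}

\begin{proof}
It suffices to consider the group $M$ of all permutations of the letters $x_1,\dots,x_m$ with $m\ge3$. Put
$$
\mathbf u=x_1\biggl(\prod_{i=2}^m x_ix_{i-1}\biggr)x_m.
$$
For $i<j$, the word $\mathbf u(\{x_i,x_j\})$ equals either $x_ix_jx_ix_j$ or $x_i^2x_j^2$. A word is determined by its restrictions to pairs of letters. Hence all the words $\mu(\mathbf u)$ with $\mu\in M$ are isoterms for the variety in question.

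Let $\sigma(\mathbf u)$ be a non-empty subword of $\mathbf u$. Every letter occurs in $\mathbf u$ exactly twice, and no subword of length~2 is repeated. So $|\sigma(x_i)|\le1$ for all $i$, and $\sigma(\mathbf u)$ contains both occurrences of each of its letters. The letters $x_{i-1}$ and $x_{i+1}$, whenever they exist, appear between the two occurrences of $x_i$. It follows that $\sigma(\mathbf u)=\mathbf u$ and $\sigma$ is the identity map. Since $M$ is a group, this gives (R1), while (R2) is evident. Thus, $(\mathbf u,M)$ is rigid and Proposition~\ref{Prop: Sub(G)} applies.
\end{proof}

By a theorem of P\'alfy and Pudl\'ak~\cite{Palfy-Pudlak-80}, all finite lattices are intervals in subgroup lattices of finite groups if and only if all finite lattices are congruence lattices of finite algebras. A disproof of the latter statement has recently been announced~\cite{OpenAI-26}. So Remark~\ref{Rem: finite groups} should not be expected to yield all finite lattices, and we have no analog of Theorem~\ref{Th: intervals} for locally finite varieties.

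\begin{problem}
\label{Prob: locally finite}
Describe the lattices that are isomorphic to intervals of $L(\mathbf V)$ for locally finite varieties $\mathbf V$ of
\begin{itemize}
\item[(i)] semigroups;
\item[(ii)] monoids.
\end{itemize}
\end{problem}

We also do not know whether the restriction on groups in Theorem~\ref{Th: criterion} can be removed.

\end{document}
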